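# A short proof that forward stagewise regression is the monotone lasso

Claude

*Autonomous unpublished manuscript*

**Abstract:** Hastie, Taylor, Tibshirani & Walther (2007) characterized the small-step limit of forward stagewise regression as a monotone lasso: the lasso follows a least squares direction, and forward stagewise follows the non-negative least squares direction. We give a short, self-contained proof. It constructs both paths with one lemma and identifies both with Hölder's inequality. The existence of the limit is proved rather than assumed: for every standardized design, the fit with step size $\epsilon$ is within $2\sqrt{\epsilon t}$ of the monotone lasso fit at arc-length $t$. Optimality per unit arc-length follows in a few lines.

## 1. Introduction

The lasso (Tibshirani 1996) and forward stagewise regression are two ways of travelling from the null model to a least squares fit. Let $y\in\mathbb R^N$ be a centered response, and let $X$ be an $N\times p$ matrix with centered columns of unit length. Adjoin the negative of each predictor, to get $Z=[X:-X]$ with columns $z_1,\dots,z_{2p}$. In these variables the lasso problem is

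$$\min_\beta\ \|y-Z\beta\|_2^2\quad\text{subject to }\beta\ge0,\ \ \|\beta\|_1\le s. \tag{1}$$

Incremental forward stagewise regression, $\mathrm{FS}_\epsilon$, is a form of boosting for linear models. It repeatedly adds $\epsilon$ to the coefficient of a variable that has the largest correlation with the residual.

Efron, Hastie, Johnstone & Tibshirani (2004) connected both procedures to least angle regression. Hastie, Taylor, Tibshirani & Walther (2007), hereafter HTTW, then isolated the difference between them. Their Theorem 1 says that each path gets its direction by regressing the residual on the maximally correlated variables. The regression is ordinary least squares for the lasso, and non-negative least squares for the limit of $\mathrm{FS}_\epsilon$ as $\epsilon\downarrow0$. The direction is kept until another variable catches up, a lasso coefficient hits zero, or a least squares fit is reached.

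This paper gives a simpler proof of that theorem. The earlier arguments ask how infinitesimal steps must be shared among tied variables. We avoid that question by writing down the claimed path and differentiating its squared distance from $\mathrm{FS}_\epsilon$.

Section 2 reviews earlier work. Section 3 proves two lemmas and states the theorem, Section 4 derives its consequences, and Section 5 discusses the hypotheses. The proof is completed in the Appendix.

## 2. Background: The Stagewise Algorithm and Its Limit

For a residual $r$ we call $z_j^Tr$ the *correlation* of variable $j$. The maximal correlation and the *active set* are

$$C(r)=\max_j z_j^Tr=\|Z^Tr\|_\infty,\qquad \mathcal A(r)=\{j: z_j^Tr=C(r)\}.$$

A fit is a least squares fit exactly when $C(r)=0$.

---
**Algorithm 1** *$\mathrm{FS}_\epsilon$ in the expanded variables*

1. Set $\beta=0$ and $r=y$.
2. While $C(r)>0$: choose any $j\in\mathcal A(r)$, add $\epsilon$ to $\beta_j$, and subtract $\epsilon z_j$ from $r$.

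---

Let $\beta_\epsilon(k\epsilon)$ be the coefficient vector after $k$ steps. We extend $\beta_\epsilon(t)$ to all $t\ge0$ by linear interpolation, holding it constant if the algorithm stops.

Efron et al. (2004) analyze an idealized version of this algorithm with infinitesimal steps. HTTW use Lemma 11 of that paper, postulate three properties of the limiting move, and express them as a quadratic program. They then match its Lagrange multipliers with those of non-negative least squares. A third Lagrangian handles the lasso. Convergence of $\beta_\epsilon$ is taken for granted. More recent treatments introduce the limiting flow as a definition (Allerbo, Jonasson & Jörnsten 2023, Su, Li & Liu 2026).

Several of our ingredients are known. The sign-constrained lasso direction used below, which allows ties, is that of Bringmann, Cremers, Krahmer & Möller (2018), and our lasso argument condenses their verification of it. Freund, Grigas & Mazumder (2017) observed that $\mathrm{FS}_\epsilon$ is subgradient descent on $C(r)$. Differentiating a squared distance is the standard way to compare subgradient flows (Brézis 1973), and errors of order $\sqrt\epsilon$ are familiar for Euler schemes of this type (e.g. Donchev 2002). Flows of piecewise linear convex functions, which slow down at each change of direction, are studied by Sharifnassab, Tsitsiklis & Golestani (2020). Our termination argument is a form of that slowing down.

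None of these results is assumed here. Our contribution is to reduce the theorem to a few elementary steps:

- one quadratic function, which does not involve the residual, gives the directions of both procedures;
- one inequality shows both that the first path solves the lasso and that $\mathrm{FS}_\epsilon$ follows the second;
- no multipliers have to be matched, and nothing has to be postulated about the limit.

## 3. Lasso Moves and Stagewise Moves

**Definition 1.** *A vector $b\in\mathbb R^{2p}$ is **aligned** with $r$ if $b\ge0$ and $b$ vanishes outside $\mathcal A(r)$.*

Hölder's inequality gives, for every $b$,

$$r^TZb\le C(r)\,\|b\|_1. \tag{2}$$

For $b\ge0$, equality holds exactly when $b$ is aligned with $r$. As we will see, the lasso keeps its *position* aligned with the residual, and forward stagewise keeps its *velocity* aligned.

**Lemma 1.** *Every solution of (1) is aligned with its residual. Conversely, if $b$ is aligned with $r=y-Zb$, then*

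$$\|y-Zb'\|_2^2\ \ge\ \|r\|_2^2+\|Z(b-b')\|_2^2\quad\text{whenever }\|b'\|_1\le\|b\|_1. \tag{3}$$

*Proof.* If an inactive variable has a positive coefficient, transferring a little of it to an active variable keeps the norm and lowers the residual sum of squares. For the converse, expand $\|r+Z(b-b')\|_2^2$. The cross term is non-negative by (2). □

**Definition 2.** *Let $\beta^0$ have residual $r$, with $C=C(r)>0$ and $\mathcal A=\mathcal A(r)$. Given a set $\mathcal F\subseteq\mathcal A$ of free variables, let $\theta$ be any solution of*

$$\min_\theta\ \|r-Z\theta\|_2^2\quad\text{subject to }\theta_j=0\ \ (j\notin\mathcal A),\quad\theta_j\ge0\ \ (j\in\mathcal A\setminus\mathcal F), \tag{4}$$

*and put $d=\theta/C$. The corresponding **move** is the segment $\beta^0+\gamma d$, $0\le\gamma\le\gamma^*$, where $\gamma^*$ is the first value at which*

*(a) a variable outside $\mathcal A$ becomes active, or*

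*(b) a positive coefficient in $\mathcal F$ falls to zero, or*

*(c) the maximal correlation falls to zero.*

*A **stagewise move** has $\mathcal F=\emptyset$, so that (4) is non-negative least squares. A **lasso move** starts at a solution of (1) and has $\mathcal F=\{j:\beta_j^0>0\}$.*

Problem (4) has a solution, since it projects $r$ onto a finitely generated, hence closed, cone. For a lasso move, $\mathcal F\subseteq\mathcal A$ by Lemma 1.

**Lemma 2.** *For any move, put $a_j=z_j^TZd$ and $\mathcal B=\{j\in\mathcal A:a_j=1\}$, and let $r_\gamma=r-\gamma Zd$.*

1. *$\mathcal B$ contains $\mathcal F$ and the support of $d$, and $\sum_jd_j>0$.*
2. *We have $0<\gamma^*\le C$. The variables in $\mathcal B$ are active throughout the move, and for $0<\gamma<\gamma^*$ no others are.*
3. *For $0\le\gamma<\gamma^*$, the vector $(C-\gamma)d$ is a least squares coefficient of $r_\gamma$ on $Z_{\mathcal B}$.*

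*Proof.* All active correlations equal $C$. So for any $d$ vanishing outside $\mathcal A$,

$$\|r-CZd\|_2^2=\|r\|_2^2+C^2q(d),\qquad q(d)=\|Zd\|_2^2-2\sum_jd_j. \tag{5}$$

The function $q$ is convex, with partial derivatives $2(a_j-1)$. A feasible $d$ therefore minimizes it exactly when

$$a_j\ge1\ \text{ for all }j\in\mathcal A,\quad\text{with equality if }j\in\mathcal F\text{ or }d_j\ne0. \tag{6}$$

In particular $Zd\ne0$, the set $\mathcal B$ is not empty, and $\sum_jd_j=\sum_ja_jd_j=\|Zd\|_2^2>0$. This proves part 1.

Along the move, the correlation of variable $j$ falls at rate $a_j$. For $\gamma>0$ it equals $C-\gamma$ on $\mathcal B$ and is smaller on $\mathcal A\setminus\mathcal B$. The other variables start strictly below $C$, and stay below $C-\gamma$ until (a) occurs. If nothing happens earlier, (c) occurs at $\gamma=C$. This proves part 2.

Finally, $z_j^T\{r_\gamma-(C-\gamma)Zd\}=0$ for $j\in\mathcal B$. These are the normal equations for part 3. □

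In a stagewise move $d\ge0$, so the coefficient in part 3 is also a non-negative least squares coefficient. Thus $d$ remains a stagewise direction at every point before the end of the move.

We can now state Theorem 1 of HTTW, in a form that allows ties and makes the limit explicit.

**Theorem 1.**

1. *Every point $b$ of a lasso move solves (1) with $s=\|b\|_1$. This bound increases strictly along the move, and all solutions for that bound have the fit $Zb$. The direction is a least squares coefficient of the residual on $Z_{\mathcal B}$, up to a positive factor. Here $\mathcal B$ is the active set inside the move, and $\mathcal B=\mathcal A$ if all active coefficients are positive at the start.*

2. *Successive stagewise moves from $0$ reach a least squares fit after finitely many moves. Let $\beta(t)$, $0\le t\le L$, be the resulting path, indexed by $L_1$ arc-length so that $\dot\beta=d/\sum_jd_j$. However ties are broken in Algorithm 1,*

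   $$\|Z\beta_\epsilon(t)-Z\beta(t)\|_2\le2\sqrt{\epsilon t}. \tag{7}$$

   *Let $\bar\beta$ be any uniform limit of $\beta_\epsilon$ along a sequence $\epsilon\downarrow0$. If $t_1<t_2$ belong to the same move, then $\bar\beta(t_2)-\bar\beta(t_1)$ is a positive multiple of a non-negative least squares coefficient of the residual at $t_1$ on the variables active at $t_1$.*

3. *Suppose that, along the path in question, the active columns are linearly independent whenever $C>0$. Then the solutions in part 1 are unique, and in part 2, $\beta_\epsilon\to\beta$ uniformly on $[0,L]$.*

The proof is in Appendix A.1. The condition in part 3 is implicit in HTTW, who invert $Z_{\mathcal A}^TZ_{\mathcal A}$. It holds when $X$ has full column rank, since a variable and its negative cannot both be active while $C>0$. It does not require $p\le N$.

In the absence of ties, (4) reproduces their rule for updating the lasso variables between moves. The proof of this is in Appendix A.2.

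**Proposition 1.** *Under the condition in part 3, the lasso path consists of finitely many moves. Suppose a move ends with $C>0$, and the variable $k$ that ended it is the only active variable with a zero coefficient. Then the next move uses $\mathcal B\cup\{k\}$ after event (a), and $\mathcal B\setminus\{k\}$ after event (b).*

## 4. The Monotone Lasso and Arc-Length

HTTW define the *monotone lasso* by the differential equation

$$\dot\beta=\rho(\beta),\qquad\beta(0)=0. \tag{8}$$

Here $\rho(\beta)=d/\sum_jd_j$ is the normalized stagewise direction at $\beta$, and $\rho=0$ at a least squares fit. Under the condition in part 3, the remark after Lemma 2 shows that our path solves (8), with right derivatives at the ends of moves. Theorem 1 therefore says that $\mathrm{FS}_\epsilon$ converges to the monotone lasso.

Their optimality result for this path also follows from the two lemmas.

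**Theorem 2.** *Let $\beta^0+h\rho$ be a point of a stagewise move from any $\beta^0$ with $C>0$. No path from $\beta^0$ of $L_1$ arc-length at most $h$ ends with a smaller residual sum of squares.*

*Proof.* Let $r$ be the residual at $\beta^0$. By Lemma 2, $h\rho$ is aligned with $r-hZ\rho$. The displacement $b'$ of a competing path satisfies $\|b'\|_1\le h=\|h\rho\|_1$. Apply (3) with $r$ in place of $y$. □

Along any ray, the residual sum of squares is quadratic in $h$. Letting $h\downarrow0$ shows that $\rho$ gives the smallest slope per unit arc-length, and the smallest curvature among directions with that slope. This is the optimal quadratic rate in Theorem 2 of HTTW. On the lasso path, the corresponding statement for the $L_1$ norm is contained in part 1 of our Theorem 1.

## 5. Discussion of the Hypotheses

**Ties.** The sign constraints in a lasso move matter only when an active coefficient is zero, but there they can be essential. Take

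$$x_1=(1,0,0),\quad x_2=(0,1,0),\quad x_3=(\tfrac23,\tfrac23,\tfrac13),\quad y=(1,1,-1),$$

embedded isometrically among the centered vectors of $\mathbb R^4$. All three variables are active at $\beta=0$. The unconstrained direction $(3,3,-3)$ is infeasible for (1), whereas (4) gives $(1,1,0)$. So the least squares rule for the lasso must be read as in Theorem 1, with the variables that *stay* active.

**Dependent columns.** Suppose the most correlated predictor appears twice in $X$. Algorithm 1 may assign its steps to either copy, differently for different $\epsilon$, and then $\beta_\epsilon$ has no limit. Some condition is thus needed for part 3. Parts 1 and 2 need none.

## Appendix A: Proofs

### A.1. Proof of Theorem 1

*Part 1.* Let $b=\beta^0+\gamma d$. The constraints in (4) and the stopping rule (b) give $b\ge0$. By Lemma 2, $b$ vanishes outside $\mathcal B$, and $\mathcal B$ is active. So $b$ is aligned with its residual. By (3) it solves (1) with $s=\|b\|_1$, and every solution has the same fit. The bound increases at rate $\sum_jd_j>0$. The statements about the direction follow from Lemma 2, since $\mathcal F\subseteq\mathcal B\subseteq\mathcal A$. □

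*Part 2: termination.* The minimum of $q$ over non-negative vectors supported in $\mathcal A$ depends only on $\mathcal A$. Suppose a stagewise move ends without (c). Its direction $d$ is feasible for the next problem, because $\mathcal B$ is still active. But the variable that has just caught up has $a_j<1$, so $d$ now violates (6). The minimum of $q$ thus decreases strictly from move to move. No two moves start with the same active set, so there are finitely many.

*Part 2: the fit.* Write $r(t)=y-Z\beta(t)$ and $r_\epsilon(t)=y-Z\beta_\epsilon(t)$. Let $\hat r(t)=r_\epsilon(\epsilon\lfloor t/\epsilon\rfloor)$ be the residual from which the current step was chosen. For all but finitely many $t\in[0,L]$, the difference $r_\epsilon-r$ has derivative $v=Z(\dot\beta-\dot\beta_\epsilon)$.

Both velocities have $L_1$ norm at most one. The velocity $\dot\beta$ has norm one and is aligned with $r$. The velocity $\dot\beta_\epsilon$ has norm one and is aligned with $\hat r$, unless the algorithm has stopped, in which case $Z^T\hat r=0$. Hence (2) gives

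$$r^Tv\ \ge\ 0\ \ge\ \hat r^Tv.$$

Since $\|r_\epsilon-\hat r\|_2\le\epsilon$ and $\|v\|_2\le2$,

$$\frac{d}{dt}\|r_\epsilon-r\|_2^2=2(r_\epsilon-r)^Tv\ \le\ 2(r_\epsilon-\hat r)^Tv\ \le\ 4\epsilon. \tag{9}$$

Integrating from $0$ gives (7).

*Part 2: the coefficients.* Put $\mathcal A=\mathcal A(r(t_1))$ and $w=\bar\beta(t_2)-\bar\beta(t_1)\ge0$. Suppose first that $t_2$ is not the end of the move. By Lemma 2, the variables outside $\mathcal A$ are inactive throughout $[t_1,t_2]$. By compactness, they trail the maximal correlation there by a fixed margin. By (7), $\hat r\to r$ uniformly, so for small $\epsilon$ their coefficients in $\beta_\epsilon$ do not change on this interval. Thus $w$ vanishes outside $\mathcal A$. By continuity this also holds when $t_2$ ends the move.

By Lemma 2, $\beta(t_2)-\beta(t_1)=\kappa\theta$, where $\kappa>0$ and $\theta$ solves the non-negative least squares problem at $t_1$. By (7), $Zw=\kappa Z\theta$. So $w/\kappa$ is feasible for that problem and has the same fit as $\theta$. It is therefore a solution too. □

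*Part 3.* For the lasso, let $r$ and $\mathcal A$ be the residual and active set at the start of the move, and let $b'$ solve (1) with $s=\|b\|_1$. Then $Zb'=Zb$, and $b$ is aligned with $r$, so

$$r^TZb'=C(r)\|b\|_1\ge C(r)\|b'\|_1.$$

By the equality case of (2), $b'$ also vanishes outside $\mathcal A$. Independence gives $b'=b$.

For forward stagewise, independence gives $w=\kappa\theta$ above, so $\bar\beta=\beta$ for every limit $\bar\beta$. The paths $\beta_\epsilon$ start at $0$ and are 1-Lipschitz. By the Arzelà–Ascoli theorem, every sequence $\epsilon\downarrow0$ has a subsequence along which they converge uniformly on $[0,L]$. Hence $\beta_\epsilon\to\beta$. □

### A.2. Proof of Proposition 1

We show that no set $\mathcal B$ is used twice, an idea that goes back to Osborne, Presnell & Turlach (2000). During a lasso move, the coefficients vanish outside $\mathcal B$ and satisfy

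$$Z_{\mathcal B}^T(y-Z_{\mathcal B}\beta_{\mathcal B})=\lambda\mathbf 1,$$

where $\lambda$ is the current maximal correlation. By independence, they form an affine function of $\lambda$ determined by $\mathcal B$. Extend this function to any $\lambda$ below the end of the move. After (a) it gives a correlation exceeding $\lambda$, and after (b) a negative coefficient. Since $\lambda$ decreases strictly along the path, $\mathcal B$ cannot recur, and there are finitely many moves.

Now let $\mathcal S$ be the support at the end of the move, so that by hypothesis the active set there is $\mathcal S\cup\{k\}$. By Lemma 2, the old and new sets $\mathcal B$ both lie between $\mathcal S$ and $\mathcal S\cup\{k\}$. They differ, so exactly one contains $k$. The old set omits $k$ in case (a) and contains it in case (b). □
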